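# The Competition Complexity of Prophet Secretary under Correlations and Limited Independence

Claude

*Autonomous unpublished manuscript*

## Abstract

An online algorithm observes, in random order, the rewards of $k$ independent copies of an instance, and selects one reward. The $(1-\epsilon)$-competition complexity is the least $k$ for which it can obtain a $(1-\epsilon)$-fraction of the expected maximum of a single copy. For independent rewards this quantity is known to be $\Theta(\sqrt{\ln(1/\epsilon)})$. For correlated rewards it was determined only under block and adversarial arrivals, where it grows linearly with the number of rewards.

We show that in random order, under arbitrary correlations, the competition complexity is
$$(2+o(1))\,\frac{\ln(1/\epsilon)}{(\ln\ln(1/\epsilon))^2},$$
however many rewards the instance has. Our algorithm needs only three quantiles of the maximum. We also give tight bounds, up to constant factors, for $d$-wise independent rewards and every $d$. Pairwise independence turns out to be asymptotically no better than arbitrary correlation, and the rate of the independent case is recovered exactly when $d=\Omega(\sqrt{\ln(1/\epsilon)})$.

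## 1 Introduction

A seller who cannot run the optimal mechanism may compensate by attracting more buyers. Bulow and Klemperer [6] showed that, for i.i.d. regular buyers, one extra buyer lets the second-price auction match the optimal revenue. The amount of extra demand that a restricted mechanism needs is called its *competition complexity* [11], and it has been studied for both exact and $(1-\epsilon)$-approximate guarantees [16].

A particularly natural restriction is that decisions be made online. Brustle et al. [4, 5] asked how many independent copies of a prophet inequality instance an online algorithm must see to obtain a $(1-\epsilon)$-fraction of the expected maximum of one copy. For independent rewards, the answer is $\Theta(\ln\ln(1/\epsilon))$ if the copies arrive one after another in blocks, and $\Theta(1/\epsilon)$ if an adversary interleaves them. Ezra and Garbuz [15] showed that it is $\Theta(\sqrt{\ln(1/\epsilon)})$ in random order, which is the arrival model of the prophet secretary problem [12].

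Values within a market are often correlated, since buyers react to the same conditions. For $n$ correlated rewards, Ezra and Garbuz [14] proved tight bounds of $\Theta(n+\ln\ln(1/\epsilon))$ for block arrivals and $\Theta(n/\epsilon)$ for adversarial arrivals. They also showed that, for block arrivals, pairwise independence is as good as full independence.

This leaves open the case of correlated rewards in random order. To our knowledge, the best bounds for it were $\Omega(\sqrt{\ln(1/\epsilon)})$, inherited from independent rewards, and $O(n/\epsilon)$, inherited from adversarial arrivals. We determine the answer, and we determine how much independence is needed to improve on it.

### 1.1 Our Contribution

Write $L=\ln(1/\epsilon)$. Our main result is that the competition complexity under arbitrary correlations is $(2+o(1))L/\ln^2L$. Table 1 compares it with earlier work.

| Rewards | Block arrival | Adversarial arrival | Random arrival |
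|---|---|---|---|
| Independent | $\Theta(\ln L)$ [5] | $\Theta(1/\epsilon)$ [5] | $\Theta(\sqrt L)$ [15] |
| Pairwise independent | $\Theta(\ln L)$ [14] | – | $\Theta(L/\ln^2L)$, **Thm. 4.1** |
| Arbitrarily correlated | $\Theta(n+\ln L)$ [14] | $\Theta(n/\epsilon)$ [14] | $(2+o(1))L/\ln^2L$, **Thm. 3.1** |

*Table 1: The $(1-\epsilon)$-competition complexity by dependence structure and arrival model.*

Our second result (Theorem 4.1) is a single tight bound for $d$-wise independent rewards that holds for every $d$. Table 2 lists its main regimes.

| Degree of independence | Competition complexity |
|---|---|
| $d\le\ln L$ | $\Theta(L/\ln^2L)$ |
| $\ln L\le d\le L^{1/3-\gamma}$ | $\Theta(L/(d\ln L))$ |
| $L^{1/3+\gamma}\le d\le\sqrt L$ | $\Theta(L/d)$ |
| $d\ge\sqrt L$ | $\Theta(\sqrt L)$ |

*Table 2: Random arrival with $d$-wise independent rewards, for any fixed $\gamma>0$.*

**Implications of our results.** First, random order removes the dependence on $n$ that correlations cause in the other two arrival models. Second, the accuracy that a given number of copies can deliver is very sensitive to correlations. Under block arrivals, $d=2$ already gives the rate of the independent case. In random order no constant $d$ improves the worst-case rate, and the independent rate requires $d=\Omega(\sqrt L)$.

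### 1.2 Our Techniques

Like [9, 14, 15], we compare the algorithm with the prophet through stochastic domination. We also use the idea from [15] of lowering the threshold adaptively, when further waiting becomes too risky. In [15] the risk is a product of marginal probabilities over the remaining rewards. Correlations invalidate that formula, so we need other evidence that waiting is safe.

**Arbitrary correlations.** To collect the high values, the algorithm must reject mediocre values for roughly the first $1/k$ fraction of the arrivals. There are two situations in which this is safe. If many copies have not yet shown an acceptable reward, then one of them is very likely to show one later. If $J$ acceptable rewards have already arrived, then the probability that none remains is roughly $k^{-J}$. By a coupon-collector argument, about $\sqrt k$ copies stay silent until $J\approx\frac12k\ln k$. So, except on a rare event that the algorithm can detect, the second situation begins before the first one ends. This gives a loss of about $\exp(-\frac12k\ln^2k)$.

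**Hardness.** Our instance has three positive values. After $\frac12k\ln k$ arrivals, the remaining $O(\sqrt k)$ copies may appear consecutively with the lowest value. This is unlikely, but still too likely for the algorithm to accept that value. The same history also arises, with probability about $\exp(-\frac12k\ln^2k)$, when all later rewards are zero.

**Limited independence.** For the algorithms we replace the bound $k^{-J}$ by moment and inclusion–exclusion estimates. For hardness we plant sparse outcomes in the uniform distribution on the cube, and cancel their low-degree Fourier coefficients.

### 1.3 Further Related Work

**Competition complexity.** In addition to the works above, Azar and Biran [2] study competition complexity for cost minimization, including in random order.

**Prophet secretary and correlations.** Without extra copies, the prophet secretary problem for independent rewards was introduced in [12]. Quantile-based strategies for it were developed in [9], and its optimal ratio of about $0.7226$ was recently determined [20]. For correlated rewards, the optimal ratio in a fixed order is $1/n$ [17], while in random order the secretary algorithm [10] guarantees $1/e$. Restricted forms of dependence that have been studied include pairwise independence [7], linear correlations [18] and Markov random fields [19]; see also [8]. These works bound competitive ratios on a single copy.

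### 1.4 Organization

Section 2 defines the model and proves a lemma shared by all of our algorithms. Section 3 treats arbitrary correlations, and Section 4 treats $d$-wise independence.

## 2 Model

**Correlated Prophet Secretary.** An instance is a known joint distribution of non-negative rewards $(V_1,\dots,V_n)$, such that $\mathrm{OPT}=\max_iV_i$ has finite expectation. It is *$d$-wise independent* if any set of at most $d$ rewards is mutually independent. Thus $d=1$ allows arbitrary correlations.

We draw $k$ independent copies of the reward vector, and the $nk$ rewards arrive in uniformly random order. At each arrival the algorithm sees the reward's index, its copy and its value, and must irrevocably accept or reject it. At most one reward may be accepted. We write $\mathrm{ALG}$ for the accepted value, with $\mathrm{ALG}=0$ if there is none.

**Continuous-Time Model.** In our algorithms, each reward arrives at an independent uniform time in $[0,1]$. This is equivalent to random order, since an algorithm can draw $nk$ such times, sort them, and assign them to the arrivals.

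**Competition Complexity.** An algorithm has *loss at most $\epsilon$* if $\mathbb E[\mathrm{ALG}]\ge(1-\epsilon)\mathbb E[\mathrm{OPT}]$.

**Definition 2.1.** The $(1-\epsilon)$-competition complexity of $d$-wise independent rewards is the least $k$ such that every $d$-wise independent instance, of any size, admits an algorithm on $k$ copies with loss at most $\epsilon$. For a given $k$, let $\epsilon_d(k)$ be the infimum of all $\epsilon$ for which $k$ copies suffice, and let
$$\Lambda_d(k)=\ln(1/\epsilon_d(k)).$$

The function $\Lambda_d(k)$ is non-decreasing in both $d$ and $k$. Moreover, $k$ copies suffice if $\Lambda_d(k)>L$, and do not suffice if $\Lambda_d(k)<L$. By integration, an algorithm has loss at most $\epsilon$ whenever
$$\Pr[\mathrm{ALG}>x]\ge(1-\epsilon)\Pr[\mathrm{OPT}>x]\qquad\text{for all }x\ge0. \tag{1}$$

**Simplifying Assumptions and Notations.** We always assume that $k$ exceeds a sufficiently large absolute constant. Constants in bounds on $\Lambda_d(k)$ are absolute.

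For the algorithms, we assume that the rewards have continuous distributions and are almost surely distinct. To arrange this, the algorithm adds independent uniform noise from $[0,\delta]$ to each reward. This preserves $d$-wise independence and costs at most $\delta$, which can be taken arbitrarily small.

**Probability Tools.** Let $X$ be a sum of indicators with means $p_i$, and let $\mu=\sum_ip_i$. For independent indicators we use Hoeffding's inequality and the Chernoff bound $\Pr[X\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$. For $d$-wise independent indicators we use two known estimates.

**Fact 2.1** ([3, Lemma 2.3]). If $d\ge4$ is even and $A>0$, then $\Pr[|X-\mu|\ge A]\le8\big((d\mu+d^2)/A^2\big)^{d/2}$. In particular, if $\mu\ge d$, then $\Pr[X=0]\le8(2d/\mu)^{d/2}$.

**Fact 2.2** (see [13]). If $\mu\le d/8$, then $\big|\Pr[X=0]-\prod_i(1-p_i)\big|\le e^{-d}$.

To verify Fact 2.2, note that by the Bonferroni inequalities both quantities lie between the same partial sums of inclusion–exclusion, of orders $d-1$ and $d$. These sums differ by at most $\mu^d/d!\le(e/8)^d\le e^{-d}$.

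### 2.1 Preliminaries

Define $\tau_0$ by $\Pr[\mathrm{OPT}>\tau_0]=1/8$, and let $t_0=16/k$. All of our algorithms begin with a short run of the classical secretary rule [10].

> **Opening rule.** Reject everything up to time $t_0/2$. During $(t_0/2,t_0]$, accept a reward if it exceeds $\tau_0$ and all earlier rewards of all copies.

**Lemma 2.1.** Suppose that an algorithm follows the opening rule during $[0,t_0]$ unless an event $B$ occurs. Suppose also that $\Pr[B\mid\text{the values of copy }j]\le\frac1{2k}$ for every $j$. Then $\Pr[\mathrm{ALG}>x]\ge\Pr[\mathrm{OPT}>x]$ for every $x\ge\tau_0$.

*Proof.* Let $q=\Pr[\mathrm{OPT}>x]\le1/8$. Some reward above $x$ arrives by time $t_0$ with probability at least $1-(1-qt_0)^k\ge1-e^{-16q}$.

Condition on all values and on the set of rewards that arrive by $t_0$, and suppose that this set contains a reward above $x$. With probability at least $1/4$, its largest reward arrives after $t_0/2$ and its second largest, if there is one, arrives before $t_0/2$. In that case the opening rule accepts the largest. By concavity on $[0,1/8]$, the opening rule therefore accepts a value above $x$ with probability at least
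$$\tfrac14(1-e^{-16q})\ge2(1-e^{-2})q\ge\tfrac32q.$$
By a union bound over the copies, the probability that $B$ occurs and some reward exceeds $x$ is at most $kq\cdot\frac1{2k}=q/2$. Subtracting this gives the claim. ∎

## 3 Arbitrary Correlations

This section determines the competition complexity of correlated rewards, including the leading constant.

**Theorem 3.1.** We have
$$\Lambda_1(k)=\tfrac12k\ln^2k\pm O(k\ln k\ln\ln k).$$
Consequently, the $(1-\epsilon)$-competition complexity of arbitrarily correlated rewards is $(2+o(1))L/\ln^2L$. It is attained by an algorithm whose only knowledge of the instance is three quantiles of $\mathrm{OPT}$.

The two bounds on $\Lambda_1$ are proved in Sections 3.1 and 3.2. They imply the second statement, because for any constant $c>0$, taking $k\sim cL/\ln^2L$ gives $\Lambda_1(k)=(c/2+o(1))L$.

### 3.1 Arbitrary Correlations: Algorithm

The algorithm has real parameters $3\le\ell_1\le\ell_2$, an integer $1\le u<k$, and a count $J\in\{0,1,\dots,\infty\}$. Define thresholds $\tau_1\ge\tau_2$ and times $t_1<t_2$ by
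$$\Pr[\mathrm{OPT}\le\tau_a]=e^{-\ell_a}\quad(a=1,2),\qquad t_1=\frac{8\ell_1+24}{k},\qquad t_2=2t_1.$$
For $a\in\{0,1,2\}$, a reward is *$a$-good* if it exceeds $\tau_a$. A copy is *$a$-silent* at time $t$ if none of its rewards that have arrived by time $t$ is $a$-good.

Until it *switches*, the algorithm acts as follows.

1. During $[0,t_0]$, it follows the opening rule.
2. During $(t_0,t_1]$, it accepts any $0$-good reward.
3. After $t_1$, it accepts any $1$-good reward.

After switching, it accepts the next $2$-good reward. It switches at the earlier of the following two events, and never switches if neither occurs.

- **Alarm.** The number of $2$-silent copies drops to $u$ at a time $t\le t_2$, and fewer than $J$ $2$-good rewards have arrived by time $t$.
- **Timeout.** Time $t_2$ is reached, and fewer than $k/2$ copies were $1$-silent at time $t_1$.

We view both as events determined by the input, whether or not the algorithm has already stopped. Let $\mathcal E$ be the event that there is no alarm, at most $u$ copies are $2$-silent at time $t_2$, and no $2$-good reward arrives after $t_2$.

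We first analyze general parameters, since Section 4 uses the algorithm again.

**Lemma 3.1.** Suppose that $\ln k\le\ell_2\le k/4$, that $t_2\le1$, and that
$$\Pr[\text{alarm}\mid\text{the values of copy }j]\le\tfrac14e^{-\ell_2}\qquad\text{for every }j. \tag{2}$$
Then the algorithm has loss at most $2^ke^{-\ell_1k/2}+k^ue^{-\ell_2u}+\Pr[\mathcal E]$.

*Proof.* Let $\mathcal E_1$ be the event that at least $k/2$ copies contain no $1$-good reward. Let $\mathcal E_2$ be the event that at least $u$ copies contain no $2$-good reward. The copies are independent, so union bounds give
$$\Pr[\mathcal E_1]\le2^ke^{-\ell_1k/2}\le2^{-k/2},\qquad\Pr[\mathcal E_2]\le k^ue^{-\ell_2u}.$$
We verify (1) in four ranges of $x$.

**Case 1: $x\ge\tau_0$.** Apply Lemma 2.1 with $B$ being the alarm. Its hypothesis follows from (2) and $\ell_2\ge\ln k$.

**Case 2: $x\in[\tau_1,\tau_0)$.** Each copy has a $0$-good reward arriving in $(t_0,t_1]$ with probability at least $(t_1-t_0)/8=(\ell_1+1)/k$. If such a reward exists and there is no alarm, then $\mathrm{ALG}>\tau_0$. Hence
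$$\Pr[\mathrm{ALG}\le x]\le e^{-\ell_1-1}+\tfrac14e^{-\ell_2}\le e^{-\ell_1}\le\Pr[\mathrm{OPT}\le x].$$

**Case 3: $x\in[\tau_2,\tau_1)$.** Suppose that there is no alarm and that $\mathrm{ALG}\le\tau_1$.

If at least $k/2$ copies are $1$-silent at $t_1$, then the algorithm never switches. So no $1$-good reward arrives after $t_1$, and $\mathcal E_1$ occurs.

Otherwise, more than $k/2$ $1$-good rewards arrive by $t_1$, and none arrives in $(t_1,t_2]$. Given the set of $1$-good rewards that arrive by $t_2$, each of them arrives by $t_1$ independently with probability $1/2$. This alternative therefore has probability at most $2^{-k/2}$.

Since $\ell_2\le k/4$, we obtain
$$\Pr[\mathrm{ALG}\le x]\le\tfrac14e^{-\ell_2}+2\cdot2^{-k/2}\le e^{-\ell_2}\le\Pr[\mathrm{OPT}\le x].$$

**Case 4: $x<\tau_2$.** Every accepted reward is $2$-good, so it suffices to bound the probability that nothing is accepted. Suppose that nothing is accepted. If the algorithm never switches, then $\mathcal E_1$ occurs, as in Case 3.

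If it switches, then no $2$-good reward arrives afterwards. So a copy that is $2$-silent at the switch contains no $2$-good reward at all. If there are at least $u$ such copies, then $\mathcal E_2$ occurs. If there are fewer, then there was no alarm, the switch was a timeout, and $\mathcal E$ occurs. Thus
$$\Pr[\mathrm{ALG}>x]\ge1-\Pr[\mathcal E_1]-\Pr[\mathcal E_2]-\Pr[\mathcal E],$$
which gives (1) with the stated loss. ∎

**Lemma 3.2.** $\Lambda_1(k)\ge\frac12k\ln^2k-O(k\ln k\ln\ln k)$.

*Proof.* Choose
$$\ell_1=2\ln^2k,\qquad\ell_2=\sqrt k,\qquad u=\lceil\sqrt k\ln^2k\rceil,\qquad J=\Big\lfloor\frac k2(\ln k-6\ln\ln k)\Big\rfloor.$$

To prove (2), we condition on the values of all copies. Let $N_j$ be the number of $2$-good rewards in copy $j$, and let $N=\sum_jN_j$. There is no alarm if $N=0$, so assume $N>0$. Put
$$\eta=\frac1{\ln k},\qquad s=\min\Big\{t_2,\frac{(1+\eta)J}{N}\Big\}.$$

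An alarm by time $s$ requires that at most $u$ copies be $2$-silent at time $s$. The copies are silent independently, and the expected number of silent copies is
$$\sum_j(1-s)^{N_j}\ge k(1-s)^{N/k}\ge k\exp\Big(-\frac{Ns}{k(1-s)}\Big)\ge k\exp\Big(-\frac{(1+2\eta)J}{k}\Big)\ge\frac{\sqrt k\ln^3k}{e}.$$
Here the first inequality is Jensen's, the second uses $\ln(1-s)\ge-s/(1-s)$, the third uses $Ns\le(1+\eta)J$ and $s=O(\ln^2k/k)$, and the last uses the definition of $J$. The right-hand side is at least $2u$. By the Chernoff bound, an alarm by time $s$ has probability at most $\exp(-\sqrt k\ln^3k/(8e))$.

An alarm after time $s$ is possible only if $s<t_2$, and then $Ns=(1+\eta)J$. It requires that fewer than $J$ $2$-good rewards arrive by time $s$. Their number is binomial with mean $(1+\eta)J$, so this has probability at most
$$\exp\Big(-\frac{\eta^2J}{2(1+\eta)}\Big)\le\exp\Big(-\frac{k}{10\ln k}\Big).$$
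The two bounds sum to at most $\frac14e^{-\sqrt k}$, which proves (2).

On the event $\mathcal E$, the number of $2$-silent copies drops to $u$ by time $t_2$ without an alarm. Hence $N\ge J$. Moreover, all $N$ of the $2$-good rewards arrive by time $t_2$. Therefore
$$\Pr[\mathcal E]\le t_2^{\,J}=\exp\big(-\tfrac12k\ln^2k+O(k\ln k\ln\ln k)\big).$$
The other two terms in Lemma 3.1 are $\exp(-(1-o(1))k\ln^2k)$, and the lemma follows. ∎

### 3.2 Arbitrary Correlations: Hardness

The next bound holds for all algorithms, including randomized ones that know the entire joint distribution.

**Lemma 3.3.** $\Lambda_1(k)\le\frac12k\ln^2k+O(k\ln k\ln\ln k)$.

*Proof.* Set
$$m=\Big\lceil\frac k2\ln k\Big\rceil,\qquad u=\lfloor2\sqrt k\rfloor,\qquad p=\frac1k,\qquad r=\frac{(2km)^{-u}}{504}.$$
Suppose that $k$ copies suffice for loss $\epsilon>0$. We bound $\ln(1/\epsilon)$. Since $\ln(1/r)=O(\sqrt k\ln k)$, we may assume that $\epsilon\le r/2$.

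**The instance.** There are three positive values,
$$\mathsf{lo}=1,\qquad\mathsf{mid}=1+\epsilon/r,\qquad\mathsf{hi}=1+\epsilon/r+\epsilon/p\le2.$$
The instance has one *special* reward and $m$ *ordinary* rewards. It takes one of three forms.

- With probability $1-p$ it is *dense*. The special reward is $\mathsf{hi}$. Each ordinary reward is independently $\mathsf{lo}$ with probability $1/m$, and $\mathsf{mid}$ otherwise.
- With probability $p-r$, we draw $a$ uniformly from $\{1,\dots,m\}$, and give the value $\mathsf{mid}$ to a uniformly random set of $a$ ordinary rewards. All other rewards are $0$.
- With probability $r$, one uniformly random ordinary reward is $\mathsf{lo}$. All other rewards are $0$.

We have $\mathbb E[\mathsf{hi}-\mathrm{OPT}]=2\epsilon$. Fix an algorithm with loss at most $\epsilon$. It satisfies $\mathbb E[\mathsf{hi}-\mathrm{ALG}]\le4\epsilon$. Since
$$\mathsf{hi}-\mathrm{ALG}=\mathbf 1[\mathrm{ALG}=0]+\frac\epsilon r\mathbf 1[\mathrm{ALG}\le\mathsf{lo}]+\frac\epsilon p\mathbf 1[\mathrm{ALG}\le\mathsf{mid}],$$
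it follows that
$$\Pr[\mathrm{ALG}\le\mathsf{mid}]\le4p,\qquad\Pr[\mathrm{ALG}\le\mathsf{lo}]\le4r,\qquad\Pr[\mathrm{ALG}=0]\le4\epsilon. \tag{3}$$

Let $\omega$ consist of the arrival order and the algorithm's random bits. It is independent of the values. We define nested sets $G_0\supseteq G_1\supseteq G_2\supseteq G_3$ of outcomes $\omega$, and apply the three bounds in (3) in turn.

**Step 1: The algorithm must reject a prefix of middle values.** Call the first $m$ arrivals the *prefix*. A copy is *missing* if it has no reward in the prefix. Let $U$ be the number of missing copies. Let $G_0$ be the event that the prefix contains no special reward and $U\le u$.

The prefix contains no special reward with probability at least $\big(1-\frac{k}{(k-1)m}\big)^m\ge\frac13$. Given this, it is a uniformly random set of $m$ ordinary rewards. Each copy is then missing with probability at most $(1-1/k)^m\le k^{-1/2}$. By Markov's inequality, $\Pr[G_0]\ge1/6$.

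Let $G_1\subseteq G_0$ be the event that the algorithm rejects the whole prefix when all of its values are $\mathsf{mid}$. For each $\omega\in G_0$, the prefix has these values with probability at least $(1-1/k)^k(1-1/m)^m\ge1/9$, by considering the case in which all copies are dense. The first bound in (3) gives $\Pr[G_0\setminus G_1]\le36p$. Hence $\Pr[G_1]\ge1/7$.

**Step 2: The algorithm must then reject a run of low values.** Let $G_2\subseteq G_1$ be the event that the next $U$ arrivals are ordinary rewards of the missing copies, one from each. The event $G_1$ depends only on the prefix and the random bits. Given these, each of the next $U$ arrivals meets the requirement with conditional probability at least $\frac{m}{k(m+1)}\ge\frac1{2k}$. Therefore $\Pr[G_2]\ge(2k)^{-u}/7$.

Let the *script* be the sequence of $m$ values $\mathsf{mid}$ followed by $U$ values $\mathsf{lo}$. Let $G_3\subseteq G_2$ be the event that the algorithm rejects the first $m+U$ arrivals when their values follow the script. For each $\omega\in G_2$, all copies are dense and the values follow the script with probability at least $m^{-u}/9$. If in addition $\omega\notin G_3$, then the algorithm accepts $\mathsf{lo}$. The second bound in (3) gives
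$$\Pr[G_2\setminus G_3]\le36\,r\,m^u=(2k)^{-u}/14.$$
Hence $\Pr[G_3]\ge(2k)^{-u}/14\ge r$.

**Step 3: All remaining rewards may be zero.** Fix $\omega\in G_3$. Consider the outcome in which the first $m+U$ values follow the script and all other values are $0$. In this outcome $\mathrm{ALG}=0$.

A copy with $a\ge1$ rewards in the prefix takes its required values with probability
$$\frac{p-r}{m\binom ma}\ge\frac{m^{-a}}{2km}.$$
A missing copy takes its required values with probability $r/m$. The numbers $a$ sum to $m$, so the third bound in (3) gives
$$4\epsilon\ge r\cdot(2km)^{-k}\,m^{-m}\,(r/m)^u.$$
Since $u\ln(1/r)=O(k\ln k)$, taking logarithms yields
$$\ln(1/\epsilon)\le m\ln m+O(k\ln k)=\tfrac12k\ln^2k+O(k\ln k\ln\ln k).\qquad∎$$

## 4 Limited Independence

We now interpolate between arbitrary correlations and full independence.

**Theorem 4.1.** Let $d\ge1$ and $D=\min\{d,k\}$. Then
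$$\Lambda_d(k)=\Theta\Big(k\ln^2k+kD\ln\Big(2+\frac{k\ln k}{D^2}\Big)\Big).$$

Each row of Table 2 follows by substituting for $k$ a sufficiently large, or sufficiently small, constant multiple of the stated bound.

### 4.1 Limited Independence: Algorithms

We use one algorithm for moderate $d$ and another for large $d$.

**Lemma 4.1.** Let $\rho=k\ln k/d^2$. There is an absolute constant $\rho_0$ such that, if $d\ge\ln k$ and $\rho\ge\rho_0$, then $\Lambda_d(k)=\Omega(kd\ln\rho)$.

*Proof.* Run the algorithm of Section 3.1 with
$$\ell_1=d\ln\rho,\qquad\ell_2=k^{0.7},\qquad u=\lceil k^{0.85}\rceil.$$
Since $\ln\rho\le\sqrt\rho$, we have $\ell_1\le\sqrt{k\ln k}\le\ell_2$. Also $t_2\le32\ell_1/k=o(1)$. The first two terms in Lemma 3.1 are each at most $e^{-k\ell_1/4}$. It remains to choose $J$ so that (2) holds and $\Pr[\mathcal E]\le e^{-k\ell_1/8}$. Let $N_j$ be the number of $2$-good rewards in copy $j$, and let $\mu=\mathbb E[N_j]$.

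**Case 1: $\mu t_2\le\frac1{10}\ln k$.** Take $J=\infty$. The alarm then occurs exactly when at most $u$ copies are $2$-silent at $t_2$, so $\mathcal E$ is empty. By Jensen's inequality, each copy is $2$-silent at $t_2$ with probability
$$\mathbb E\big[(1-t_2)^{N_j}\big]\ge(1-t_2)^\mu\ge k^{-0.11}.$$
Among any $k-1$ copies, the expected number of silent copies is thus at least $k^{0.88}\ge2u$. Given the values of the remaining copy, the alarm has probability at most $\exp(-k^{0.88}/8)$ by the Chernoff bound. This proves (2).

**Case 2: $\mu t_2>\frac1{10}\ln k$.** Take $J=0$, so that there is never an alarm. Within one copy, the events "reward $i$ is $2$-good and arrives after $t_2$" are $d$-wise independent. For large enough $\rho_0$, their probabilities sum to
$$(1-t_2)\mu\ge\frac{\ln k}{20t_2}\ge\frac{d\rho}{640\ln\rho}\ge2d\sqrt\rho.$$
Apply Fact 2.1 with the largest even integer not exceeding $d$. The probability that none of these events occurs is at most $8\rho^{-(d-1)/4}\le\rho^{-d/8}$. The copies are independent, so $\Pr[\mathcal E]\le\rho^{-kd/8}=e^{-k\ell_1/8}$. ∎

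For large $d$ we use a switching time that depends only on the arrival times, as in [15].

**Lemma 4.2.** If $D=\min\{d,k\}\ge300$, then $\Lambda_d(k)=\Omega(kD)$.

*Proof.* Let $W=D/100$, and choose $\tau$ with $\prod_i\Pr[V_i\le\tau]=e^{-W}$. Give reward $i$ the weight $w_i=-\ln\Pr[V_i\le\tau]$. The weights sum to $W$, and $\Pr[V_i>\tau]\le w_i$. By Fact 2.2, every set $I$ of rewards satisfies
$$\Big|\Pr[V_i\le\tau\text{ for all }i\in I]-e^{-\sum_{i\in I}w_i}\Big|\le e^{-D}. \tag{4}$$
In particular, $\frac12e^{-W}\le\Pr[\mathrm{OPT}\le\tau]\le2e^{-W}$, and so $\tau\le\tau_0$.

Call a copy *fresh* if its rewards that have not yet arrived have total weight at least $W/2$. Let $S$ be the time at which the number of fresh copies drops to $\lceil k/2\rceil$. Up to time $S$, the algorithm follows the opening rule during $[0,t_0]$ and then accepts any reward above $\tau_0$. After time $S$, it accepts any reward above $\tau$.

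By Markov's inequality, each copy has ceased to be fresh by time $1/8$ with probability at most $1/4$. Hoeffding's inequality gives $\Pr[S\le1/8]\le e^{-k/9}$, and this event is independent of the values. We verify (1).

**Case 1: $x\ge\tau_0$.** Apply Lemma 2.1 with $B=\{S\le1/8\}$.

**Case 2: $x\in[\tau,\tau_0)$.** The probability that no reward above $\tau_0$ arrives in $(t_0,1/8]$ is at most $e^{2-k/64}$. Hence
$$\Pr[\mathrm{ALG}\le x]\le e^{-k/9}+e^{2-k/64}\le\tfrac12e^{-k/100}\le\tfrac12e^{-W}\le\Pr[\mathrm{OPT}\le x].$$

**Case 3: $x<\tau$.** Condition on the arrival times. If nothing is accepted, then no copy that is fresh at time $S$ has a reward above $\tau$ arriving after $S$. By (4) and the independence of the copies, this has probability at most $(2e^{-W/2})^{k/2}\le e^{-kW/8}$, where we used $W\ge3$.

The loss is therefore at most $e^{-kD/800}$. ∎

These lemmas give the lower bound on $\Lambda_d(k)$ in Theorem 4.1. By monotonicity we may assume that $d\le k$. Lemma 3.2 supplies the term $k\ln^2k$ for every $d$, and when $d\le\ln k$ this term dominates up to a constant factor. When $d\ge\ln k$, the second term comes from Lemma 4.1 if $\rho\ge\rho_0$, and from Lemma 4.2 if $\rho<\rho_0$.

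### 4.2 Limited Independence: Hardness

Ezra and Garbuz [15, Theorem 5.1] proved that the competition complexity of independent rewards in random order is $\Theta(\sqrt L)$. Independent rewards are $d$-wise independent for every $d$, so $\Lambda_d(k)=O(k^2)$. This settles the case $d>k$, and the next lemma completes the proof of Theorem 4.1.

**Lemma 4.3.** If $1\le d\le k$, then $\Lambda_d(k)=O\big(k\ln^2k+kd\ln(2+k\ln k/d^2)\big)$.

*Proof.* Set
$$m=\Big\lceil8\max\Big\{d,\frac{k\ln k}{d}\Big\}\Big\rceil,\qquad M=\sum_{i=0}^d\binom mi,\qquad\theta=\frac1{2kM}.$$
Then $8\sqrt{k\ln k}\le m\le9k\ln k$, and $M\le(em/d)^d\le(8e)^{m/8}\le2^{0.6m}$. Write $|x|$ for the number of ones in $x\in\{0,1\}^m$. Let $\nu$ be the distribution with $\nu(0)=0$ and
$$\nu(x)=\frac1{m\binom m{|x|}}\ge m^{-|x|-1}\qquad\text{for }x\ne0.$$

**Step 1: A $d$-wise independent distribution.** We construct a distribution $P$ on $\{0,1\}^m$ under which any $d$ coordinates are independent fair bits, and such that
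$$P(0)=0,\qquad P(x)\ge(1-1/k)2^{-m}+\theta\nu(x)\quad\text{for }x\ne0. \tag{5}$$
We use the standard method of cancelling low-degree Fourier coefficients (see [1]). For $I\subseteq\{1,\dots,m\}$, let $\chi_I(x)=(-1)^{\sum_{i\in I}x_i}$. Put $K(x,y)=\sum_{|I|\le d}\chi_I(x)\chi_I(y)$, so that $|K(x,y)|\le M=K(0,0)$. Define
$$c=\frac{1-\theta\sum_yK(0,y)\nu(y)}{2^m-M},\qquad\sigma(x)=\theta\nu(x)-c\,\mathbf 1[x=0],$$
$$P(x)=2^{-m}\Big(1-\sum_yK(x,y)\sigma(y)\Big)+\sigma(x).$$
The choice of $c$ makes $P(0)=0$. Since $0<c\le2^{1-m}$, we have
$$\Big|\sum_yK(x,y)\sigma(y)\Big|\le(\theta+c)M\le\frac1k,$$
which proves (5). By orthogonality of the characters, $\sum_xP(x)\chi_I(x)=\mathbf 1[I=\emptyset]$ whenever $|I|\le d$. Thus $P$ is a probability distribution with the required marginals.

**Step 2: The instance.** Let $J=\lceil8k\ln k\rceil\le km/2$ and $p=e^{-4J/m}/48$. Note that $\ln(1/p)=O(d)$. Suppose that $k$ copies suffice for loss $\epsilon>0$. We may assume that $\epsilon\le p$.

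The instance has $m$ ordinary rewards, jointly distributed according to $P$. It also has one special reward, independent of them, which is $0$ with probability $p$ and $\mathsf{hi}=1+\epsilon/p\le2$ otherwise. This instance is $d$-wise independent. Since $\mathrm{OPT}\ge1$ always, $\mathbb E[\mathsf{hi}-\mathrm{OPT}]=\epsilon$. An algorithm with loss at most $\epsilon$ therefore has $\mathbb E[\mathsf{hi}-\mathrm{ALG}]\le3\epsilon$. As in (3), this implies
$$\Pr[\mathrm{ALG}\le1]\le3p,\qquad\Pr[\mathrm{ALG}=0]\le3\epsilon. \tag{6}$$

**Step 3: The algorithm must reject a long prefix.** Let $\omega$ consist of the arrival order and the algorithm's random bits, and call the first $J$ arrivals the prefix. Independently of $\omega$, let $b$ assign independent fair bits to all $km$ ordinary rewards. Let $G_0$ be the event that the prefix contains no special reward, and contains a reward with bit $1$ from every copy.

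The prefix contains no special reward with probability at least $(1-2/m)^J\ge e^{-4J/m}$. Condition on this. A given copy has at least $m/4$ bits equal to $1$, except with probability $e^{-m/8}$. If it does, the prefix misses all of them with probability at most $(1-\frac1{4k})^J\le k^{-2}$. A union bound over the copies gives $\Pr[G_0]\ge\frac12e^{-4J/m}=24p$.

Let $G_1\subseteq G_0$ be the event that the algorithm rejects the whole prefix when its values are given by $b$. By (5), any assignment that is nonzero on every copy has at least $(1-1/k)^k\ge1/4$ times as much probability in our instance as under fair bits. The first bound in (6) thus gives $\Pr[G_0\setminus G_1]\le12p$. Hence $\Pr[G_1]\ge p$.

**Step 4: All remaining rewards may be zero.** With probability at least $p$ over $\omega$, there is an assignment $b$ with $(\omega,b)\in G_1$. Fix such $\omega$ and $b$. Consider the outcome in which the values agree with $b$ on the prefix and are $0$ everywhere else. In this outcome $\mathrm{ALG}=0$. Every copy has a nonzero vector of ordinary rewards, and there are at most $J$ ones in total. By (5), the outcome has probability at least $p^k\theta^km^{-J-k}$. The second bound in (6) now gives
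$$3\epsilon\ge p^{k+1}\theta^km^{-J-k}.$$
Finally, $\ln(1/p)=O(d)$, $(J+k)\ln m=O(k\ln^2k)$, and
$$\ln(1/\theta)\le\ln(2k)+d\ln(em/d)=O\big(\ln k+d\ln(2+k\ln k/d^2)\big).$$
Taking logarithms proves the lemma. ∎
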